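\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title[Finitely many MMEs by counting loops]{Finiteness of measures of maximal entropy for partially hyperbolic diffeomorphisms by counting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

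\begin{document}

\begin{abstract}
Mongez, Pacifico and Poletti considered partially hyperbolic diffeomorphisms whose center splits into two lines and whose topological entropy exceeds the stable and unstable entropies. They showed that the number of ergodic measures of maximal entropy is finite and does not increase under perturbation. We give a direct proof based on counting orbit segments. It uses no symbolic coding, homoclinic classes, horseshoes or Ledrappier--Young theory, and it requires only $C^1$ regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of Sinai, Ruelle and Bowen that a uniformly hyperbolic diffeomorphism has finitely many ergodic measures of maximal entropy. One can prove this with Markov partitions or, as in \cite{Bow74}, by gluing and counting pieces of orbits. The first method was extended to hyperbolic measures by Sarig \cite{Sar13} and Ben Ovadia \cite{Ova18}. It led to the criterion of Buzzi, Crovisier and Sarig \cite{BCS22}: two distinct ergodic hyperbolic measures of maximal entropy of a $C^{1+}$ diffeomorphism are never homoclinically related.

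This criterion underlies the finiteness theorems of Mongez and Pacifico \cite{MP24}, for one-dimensional center, and of Mongez, Pacifico and Poletti \cite{MPP25}, for two-dimensional center. Here we prove the main theorem of \cite{MPP25} by the second method.

Throughout, $M$ is a closed Riemannian manifold. We write $h(f)$ for the topological entropy of $f$ and $h_\mu(f)$ for the entropy of an invariant probability measure $\mu$.

\begin{definition}
An \emph{MME} of $f$ is an ergodic measure $\mu$ with $h_\mu(f)=h(f)$.
\end{definition}

\subsection*{Two-dimensional center}
A continuous $Df$-invariant splitting of $TM$ is \emph{dominated} if, for some $n\ge1$, we have $\|Df^nu\|<\|Df^nv\|$ whenever $u,v$ are unit vectors at the same point and $u$ lies in an earlier bundle than $v$. We consider dominated splittings
\begin{equation}\label{e.split}
TM=E^{ss}\oplus E_1\oplus\dots\oplus E_k\oplus E^{uu},\qquad \dim E_i=1,
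\end{equation}
with $E^{ss}$ uniformly contracted and $E^{uu}$ uniformly expanded. The entropies along the strong foliations, $h^s(f)$ and $h^u(f)$, are recalled in Section~\ref{ss.hu}.

\begin{main}\label{t.A}
Let $f$ be a $C^1$ diffeomorphism with a splitting \eqref{e.split}, where $k=2$, and assume that $h(f)>\max\{h^u(f),h^s(f)\}$. Then for every $C^1$ diffeomorphism $g$ in some $C^1$ neighborhood of $f$:
\begin{enumerate}
\item[(a)] $g$ has finitely many MMEs;
\item[(b)] $g$ has no more MMEs than $f$.
\end{enumerate}
\end{main}

For $f$ and $g$ of class $C^{1+}$ this is the first theorem of \cite{MPP25}.

\begin{remark}
Besides the criterion of \cite{BCS22}, and hence the coding by countable Markov shifts, the proof in \cite{MPP25} uses the Ledrappier--Young formula, Katok's horseshoes, the semicontinuity of unstable entropy, and robust entropy expansiveness away from tangencies. As noted there, part \textup{(a)} also follows from the theory of strong positive recurrence \cite{BCS25}, which again rests on the coding. The recent $C^\infty$ semicontinuity result \cite[Proposition~6.10]{BLT26} also goes through uniqueness in a homoclinic class. We use none of these results. All that we quote is the classical material of Section~\ref{s.prelim}.
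\end{remark}

\subsection*{Measures with different indices}
An ergodic measure is \emph{$\alpha$-hyperbolic} if it has no Lyapunov exponent in $[-\alpha,\alpha]$. A few more lines give the following.

\begin{main}\label{t.B}
Let $f$ be a $C^1$ diffeomorphism with a splitting \eqref{e.split}. For every $\alpha>0$, only finitely many MMEs of $f$ are $\alpha$-hyperbolic.
\end{main}

This contains the third theorem of \cite{MPP25}, where $f$ is $C^{1+}$, all MMEs are assumed $\alpha$-hyperbolic, and only the largest index is treated. We do not revisit the other three theorems of that paper.

\subsection*{Idea of the proofs}
Put $h=h(g)$, and call a loop a hyperbolic orbit segment that begins and ends in a given small part of a Pesin block. Loops can be concatenated freely and shadowed, so there are at most $e^{nh}$ distinguishable loops of length $n$. Abramov's formula shows that an MME charging this part of the block already supplies about $e^{nh}$ loops, on average over $n$. If two MMEs charged it, we could follow a loop of the first and then a loop of the second. The choice of the switching time would give about $ne^{nh}$ loops, which is too many. So distinct MMEs occupy uniformly distant parts of the block (Proposition~\ref{p.sep}).

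For \textbf{Theorem~\ref{t.A}}, the entropy gap provides a block to which every MME of every $g$ near $f$ gives mass at least $2/3$. Part (a) follows from compactness of $M$. As $g\to f$, distinct MMEs of $g$ have linearly independent limits, and this gives (b). For \textbf{Theorem~\ref{t.B}}, positive mass is enough, and it comes from domination.

Several ingredients are borrowed. The gain of a factor $n$ from a switching time was used by Pavlov \cite{Pav16,Pav19} under weak specification. The closest argument to Proposition~\ref{p.sep} that we know is that of Lin and Tian \cite{LT26}. They use a variable switching time, detected by Birkhoff averages, to prove uniqueness for transitive $C^{1+\alpha}$ surface diffeomorphisms with positive entropy. Lemma~\ref{l.shadow} is a version of the Liao--Gan shadowing lemma \cite{Gan02}, and its proof uses their rescaling idea. Lemma~\ref{l.lower} is an analogue of Gurevich's theorem that a Markov shift with an MME is positive recurrent \cite{Gur70}. The covering argument of Lemma~\ref{l.cover} appears, for a single map, in Zang \cite{Zan26}, and Lemma~\ref{l.gap} is a crude form of inequalities in \cite{HSX08,Sag14}. Estimating Pesin blocks by the maximal ergodic theorem comes from \cite{AB12,MPP25}. We prove all these statements in the form we need.

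\section{Preliminaries}\label{s.prelim}

\subsection{Entropy}
When a map $g$ is understood, we write
$$S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ g^i,\qquad d_n(x,y)=\max_{0\le i<n}d(g^ix,g^iy).$$
A set is \emph{$(n,\eps)$-separated} if its points are at pairwise $d_n$-distance greater than $\eps$. Besides Birkhoff's theorem and the variational principle, we use the following facts. For (E1)--(E4) see \cite{Pet83,Wal82}; all systems are invertible and act on standard probability spaces.

\begin{enumerate}
\item[(E1)] If the two-sided itineraries with respect to a countable partition $\xi$ separate the points of a set of full measure, then $h_\mu(g)\le\frac1nH_\mu(\bigvee_{i=0}^{n-1}g^{-i}\xi)$ for all $n\ge1$.
\item[(E2)] If $\mu$ is ergodic and $\mu(A)>0$, the first return map to $A$, with the normalized measure, is ergodic. It has mean return time $1/\mu(A)$ (Kac) and entropy $h_\mu(g)/\mu(A)$ (Abramov). The product of an ergodic system with a Bernoulli shift is ergodic, and the entropies add.
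\item[(E3)] If $\psi\ge0$ and $t>0$, then $\mu\{\sup_{n\ge1}\frac1nS_n\psi>t\}\le\frac1t\int\psi\,d\mu$.
\item[(E4)] The entropy of a measure is the average of the entropies of its ergodic components.
\item[(E5)] \cite[Theorem~1.1]{Kat80} Let $\mu$ be ergodic and $\mu(Y)>0$. If for every $\gamma>0$ the set $Y$ can be covered by $O(e^{nt})$ balls of radius $\gamma$ for $d_n$, then $h_\mu(g)\le t$.
\end{enumerate}

\subsection{Dominated splittings}\label{ss.dom}
Let $f$ have a splitting \eqref{e.split}. By \cite{Gou07} we may choose the Riemannian metric so that domination, contraction and expansion all hold in one step. We let $|v|$ be the largest of the lengths of the components of $v$ in the splitting of $f$. This is a continuous norm on $TM$. Fix $K\ge1$ with $K^{-1}\|v\|\le|v|\le K\|v\|$.

The next two facts hold in class $C^1$; see \cite{HPS77} and \cite[Appendix~B]{BDV05}.
\begin{enumerate}
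\item[(G1)] Every $g$ close to $f$ has a splitting \eqref{e.split}, depending continuously on $g$. The bundle $E^{uu}_g$ is tangent to an invariant foliation. Compact disks in the leaf through $x$ vary continuously with $(g,x)$ in the $C^1$ topology.
\item[(G2)] \cite[Theorem~5.5]{HPS77} If $E\oplus F$ is dominated for $g$, there is a continuous family of $C^1$ embedded disks $\cW(x)$, centered at $x$ and tangent there to $E(x)$, such that $g$ sends a neighborhood of $x$ in $\cW(x)$, of uniform size, into $\cW(gx)$.
\end{enumerate}

\subsection{Unstable entropy}\label{ss.hu}
Let $W_g(x,\rho)$ be the ball of radius $\rho$ about $x$ in its strong unstable leaf. Let $N^u(x,\rho,n,\gamma)$ be the largest cardinality of a subset of $\overline{W_f(x,\rho)}$ that is $(n,\gamma)$-separated for $f$ and the leafwise distance. Following \cite{HHW17},
$$h^u(f)=\lim_{\rho\to0}\,\sup_{x\in M}\,\lim_{\gamma\to0}\,\limsup_{n\to\infty}\frac1n\log N^u(x,\rho,n,\gamma),\qquad h^s(f)=h^u(f^{-1}).$$

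\section{Shadowing at a uniform scale}\label{s.shadow}

In this section and the next, we group the bundles of \eqref{e.split} into a splitting $E\oplus F$ for $f$. We assume given continuous functions $a,b:M\to\mathbb R$ and a number $\chi>0$ such that
\begin{equation}\label{e.ab}
|Df\,v|\le e^{a(x)}|v|\ \text{ on }E(x),\qquad |Df\,v|\ge e^{b(x)}|v|\ \text{ on }F(x),\qquad a+6\chi\le b.
\end{equation}
Note that $|v|=\max\{|v^E|,|v^F|\}$. The same $E,F,a,b$ serve for all $g$ near $f$.

For $C\ge1$, the \emph{Pesin block} of $g$ is the compact set
$$P_C(g)=\{x:\ S_na(x)\le C-3\chi n\ \text{ and }\ S_nb(g^{-n}x)\ge3\chi n-C\ \text{ for all }n\ge0\}.$$
We write $(x,n)$ for the segment $x,gx,\dots,g^{n-1}x$. It is \emph{$C$-good} if $n\ge C/\chi$ and
\begin{equation}\label{e.good}
S_ka(x)\le C-2\chi k,\qquad S_kb(g^{n-k}x)\ge2\chi k-C\qquad(0\le k\le n).
\end{equation}
In particular, $(x,n)$ is $C$-good if $n\ge C/\chi$ and $x,g^nx\in P_C(g)$.

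\begin{lemma}\label{l.shadow}
There are $\eps>0$, a $C^1$ neighborhood $\cU$ of $f$, and numbers $\delta_C>0$, such that the following hold for all $g\in\cU$ and $C\ge1$.
\begin{enumerate}
\item If $x,g^ny\in P_C(g)$, $n\ge C/\chi$ and $d_n(x,y)\le6\eps$, then
$$d(g^kx,g^ky)\le e^{C-\chi\min\{k,n-k\}}\qquad(0\le k\le n).$$
\item If $p_0,\dots,p_{N-1}$ is a concatenation of $C$-good segments $(x_i,n_i)$ with $d(g^{n_i}x_i,x_{i+1})<\delta_C$, then some $y$ satisfies $d(g^ky,p_k)\le\eps$ for $0\le k<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Charts.} Fix $\eta>0$ with $\theta:=e^{-\chi}+\eta e^{-\min a}<1$. Let $r<(1-\theta)/K$ and $\cU$ be small. For $g\in\cU$ and $d(gp,q)\le r$ we can then write $\exp_q^{-1}\circ g\circ\exp_p=L+R$ on $\{|v|\le r\}$, where $L$ is linear, sends $E(p)$ to $E(q)$ and $F(p)$ to $F(q)$, and, in the norm $|\cdot|$,
$$\big|L|_E\big|\le e^{a(p)},\qquad\big|(L|_F)^{-1}\big|\le e^{-b(p)},\qquad\Lip(R)\le\eta.$$
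Indeed, by \eqref{e.ab} and uniform continuity we may take for $L$ the diagonal blocks of the derivative at $0$, multiplied by scalars close to $1$. Choose $\eps$ so that, for all $g\in\cU$, the inequality $d(x,y)\le6\eps$ implies $d(x,y)\le r/K$, $d(gx,gy)\le r/K$ and $|b(x)-b(y)|\le\chi$. We also require $\eps\le r$.

\emph{Weights.} For a $C$-good segment $(x,n)$ and $0\le k\le n$, put $p_k=g^kx$ and
$$w_k=\max\big\{S_k(a+\chi)(x),\ -S_{n-k}(b-\chi)(p_k)\big\}.$$
By \eqref{e.good} the two terms are at most $C-\chi k$ and $C-\chi(n-k)$. Hence $w_0=w_n=0$ and $w_k\le C-\chi\min\{k,n-k\}$. An increment of a maximum lies between the increments of its two terms, so
\begin{equation}\label{e.w}
a(p_k)+\chi\le w_{k+1}-w_k\le b(p_k)-\chi.
\end{equation}
For a concatenation as in (2), put $p_N=gp_{N-1}$ and concatenate the weights. They vanish at the junctions, are at most $C$, and satisfy \eqref{e.w}.

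\emph{A contraction.} Let $L_k+R_k$ be the chart map from $p_k$ to $p_{k+1}$. Consider sequences $v=(v_k)_{0\le k\le N}$, with $v_k\in T_{p_k}M$, and the norm $\|v\|_w=\max_ke^{-w_k}|v_k|$. When all $|v_k|\le r$, define $\Phi v$ by $(\Phi v)^E_0=0$, $(\Phi v)^F_N=0$ and, for $0\le k<N$,
$$(\Phi v)^E_{k+1}=L_kv_k^E+R_k(v_k)^E,\qquad(\Phi v)^F_k=(L_k|_F)^{-1}\big(v_{k+1}^F-R_k(v_k)^F\big).$$
The points $\exp_{p_k}v_k$ form a $g$-orbit exactly when $v$ and $\Phi v$ agree, except possibly in the entries $v_0^E$ and $v_N^F$. By \eqref{e.w},
$$e^{w_k-w_{k+1}}(e^{a(p_k)}+\eta)\le\theta\qquad\text{and}\qquad e^{-b(p_k)}(e^{w_{k+1}-w_k}+\eta)\le\theta.$$
Thus $\Phi$ is $\theta$-Lipschitz for $\|\cdot\|_w$.

In (1), the segment $(x,n)$ is $C$-good, because $|b(g^kx)-b(g^ky)|\le\chi$ for $0\le k<n$. For this single segment $\Phi0=0$. The sequence $v_k=\exp_{p_k}^{-1}(g^ky)$ has $|v_k|\le r$ and represents an orbit, so $\|v\|_w\le r+\theta\|v\|_w$. Hence $\|v_k\|\le Kre^{w_k}/(1-\theta)\le e^{w_k}$, which proves (1).

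For (2), let $\delta_C=(1-\theta)\eps e^{-C}/K^2$. We have $R_k(0)=0$ unless $k+1$ is a junction. In that case $|R_k(0)|\le K\delta_C$ and $w_{k+1}=0$, and \eqref{e.w} gives $w_k+b(p_k)\ge0$. Therefore $\|\Phi0\|_w\le K\delta_C$. So $\Phi$ preserves the ball $\|v\|_w\le\eps e^{-C}/K$, on which $|v_k|\le\eps/K\le r$. Its fixed point in this ball gives the required orbit.
\end{proof}

\begin{corollary}\label{c.exp}
Let $\mu$ be ergodic for $g\in\cU$, with $\mu(P_C(g))>0$ for some $C$. For $\mu$-almost every $x$, the only $y$ such that $d(g^kx,g^ky)\le6\eps$ for all $k\in\bZ$ is $y=x$.
\end{corollary}

\begin{proof}
There are arbitrarily large $i,j$ with $g^{-i}x,g^jx\in P_C(g)$. Lemma~\ref{l.shadow}(1) gives $d(x,y)\le e^{C-\chi\min\{i,j\}}$.
\end{proof}

\section{Separation of measures of maximal entropy}\label{s.sep}

Fix $g\in\cU$ and $C\ge1$. A \emph{loop at} a set $D$ is a concatenation $p_0,\dots,p_{n-1}$ of $C$-good segments $(x_i,n_i)$ with $x_i,g^{n_i}x_i\in D$. Two loops of the same length are \emph{separated} if $d(p_k,p_k')>3\eps$ for some $k$.

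\begin{lemma}\label{l.upper}
If $\diam D<\delta_C$, a family of pairwise separated loops at $D$ of length $n$ has at most $e^{nh(g)}$ members.
\end{lemma}

\begin{proof}
Suppose it has $q$ members. Shadowing all concatenations of $m$ of them, by Lemma~\ref{l.shadow}(2), gives an $(mn,\eps)$-separated set of $q^m$ points. Let $m\to\infty$.
\end{proof}

Let $Z_n(A)$ be the largest cardinality of an $(n,3\eps)$-separated subset of $A\cap g^{-n}A$. To bound it from below, we cut a typical orbit at randomly chosen visits to $A$.

\begin{lemma}\label{l.lower}
Let $\mu$ be ergodic and let $A\subset P_C(g)$ be a Borel set with $\mu(A)>0$. Then
$$\sum_{n\ge1}Z_n(A)\,e^{-n(h_\mu(g)+s)}\ \ge\ \frac{e^{-1/\mu(A)}}{s}\qquad\text{for all }0<s<1.$$
\end{lemma}

\begin{proof}
Let $T$ be the first return map to $A$. Let $\sigma$ be the Bernoulli shift on $\{0,1\}^{\bZ}$ in which $1$ has probability $s$. Let $(\hat T,\hat\mu)$ be the first return system of $T\times\sigma$ on $\hat A=A\times\{\omega_0=1\}$. Thus $\hat T(x,\omega)=(T^jx,\sigma^j\omega)$, where $j\ge1$ is least with $\omega_j=1$. Let $\tau(x,\omega)$ be the time of the $j$-th return of $x$ to $A$, so that $T^jx=g^\tau x$. The variable $j$ is independent of $x$ and has mean $1/s$, and the entropy of $\sigma$ is at least $s\log(1/s)$. So (E2) gives
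\begin{equation}\label{e.abramov}
\int\tau\,d\hat\mu=\frac1{s\mu(A)},\qquad h_{\hat\mu}(\hat T)\ge\frac{h_\mu(g)}{s\mu(A)}+\log\frac1s.
\end{equation}

For each $n$, divide $A\cap g^{-n}A$ into at most $Z_n(A)$ Borel pieces of $d_n$-diameter at most $6\eps$. Let $\cQ$ be the partition of $\hat A$ according to the value $n$ of $\tau(x,\omega)$ and the piece of $A\cap g^{-n}A$ containing $x$. Write $n_Q$ for the value of $\tau$ on $Q\in\cQ$.

The two-sided $\cQ$-itinerary of a typical point $(x,\omega)$ determines the whole $g$-orbit of $x$ up to $6\eps$. By Corollary~\ref{c.exp} it determines $x$. The successive values of $\tau$ then show which visits of $x$ to $A$ carry the symbol $1$, so it also determines $\omega$. By (E1), $h_{\hat\mu}(\hat T)\le H_{\hat\mu}(\cQ)$.

Put $t=h_\mu(g)+s$. We may assume that the series in the statement converges. Jensen's inequality and \eqref{e.abramov} give
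$$\log\sum_{Q\in\cQ}e^{-tn_Q}\ge\sum_{\hat\mu(Q)>0}\hat\mu(Q)\log\frac{e^{-tn_Q}}{\hat\mu(Q)}=H_{\hat\mu}(\cQ)-t\int\tau\,d\hat\mu\ge\log\frac1s-\frac1{\mu(A)}.$$
At most $Z_n(A)$ atoms have $n_Q=n$, and the lemma follows.
\end{proof}

Denote by $\Lambda_C(\mu)$ the support of the restriction of $\mu$ to $P_C(g)$.

\begin{proposition}\label{p.sep}
If $\mu\ne\nu$ are MMEs of $g\in\cU$, then $d(p,q)\ge\delta_C$ for all $p\in\Lambda_C(\mu)$ and $q\in\Lambda_C(\nu)$.
\end{proposition}

\begin{proof}
Otherwise there are Borel sets $A,B\subset P_C(g)$ with $\mu(A)>0$, $\nu(B)>0$ and $\diam(A\cup B)<\delta_C$. Take a Lipschitz function $\varphi$ with $\int\varphi\,d\mu=2$ and $\int\varphi\,d\nu=-2$. By Birkhoff's theorem, after passing to subsets of positive measure, there is an integer $\ell\ge C/\chi$ such that
$$S_m\varphi(g^{-m}x)\ge m,\qquad S_m\varphi(y)\le-m\qquad(x\in A,\ y\in B,\ m\ge\ell).$$
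If $d_m(y,g^{-m}x)\le3\eps$, then by Lemma~\ref{l.shadow}(1) these two sums differ by at most $2\Lip(\varphi)e^C/(1-e^{-\chi})$. So, after increasing $\ell$,
\begin{equation}\label{e.apart}
d_m(y,g^{-m}x)>3\eps\qquad(x\in A,\ y\in B,\ m\ge\ell).
\end{equation}

Choose separated sets $X_k\subset A\cap g^{-k}A$ and $Y_k\subset B\cap g^{-k}B$ realizing $Z_k(A)$ and $Z_k(B)$. Fix $n\ge2\ell$. To each triple $(k,x,y)$ with $\ell\le k\le n-\ell$, $x\in X_k$ and $y\in Y_{n-k}$, associate the loop at $A\cup B$ made of $(x,k)$ followed by $(y,n-k)$.

Distinct triples with the same $k$ give separated loops. So do triples $(k,x,y)$ and $(k',x',y')$ with $m=k'-k\ge\ell$. Indeed, during the times $[k,k')$ the first loop follows the orbit of $y\in B$, and the second follows that of $g^{-m}(g^{k'}x')$, where $g^{k'}x'\in A$; so \eqref{e.apart} applies. Using Lemma~\ref{l.upper} for each residue class of $k$ modulo $\ell$, we obtain, with $h=h(g)$,
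$$\sum_{k=\ell}^{n-\ell}Z_k(A)Z_{n-k}(B)\le\ell e^{nh}.$$
Multiply by $e^{-n(h+s)}$ and sum over $n$:
$$\Big(\sum_{k\ge\ell}Z_k(A)e^{-k(h+s)}\Big)\Big(\sum_{k\ge\ell}Z_k(B)e^{-k(h+s)}\Big)\le\frac\ell s.$$
Now $h_\mu(g)=h_\nu(g)=h$, and the omitted terms $k<\ell$ stay bounded as $s\to0$. By Lemma~\ref{l.lower}, the left side is at least $c/s^2$ for some $c>0$ and all small $s$. This is a contradiction.
\end{proof}

\section{Consequences of the entropy gap}\label{s.gap}

Let $f$ be as in Theorem~\ref{t.A}. Put
$$E=E^{ss}\oplus E_1,\quad F=E_2\oplus E^{uu},\quad a=\log\|Df|_{E_1}\|,\quad b=\log\|Df|_{E_2}\|.$$
Fix $h_0$ with $\max\{h^u(f),h^s(f)\}<h_0<h(f)$. Then fix $\chi>0$ so small that $a+6\chi\le b$ and
$$h_1:=h_0+6\chi\dim M<h(f).$$
Condition \eqref{e.ab} holds, so Sections~\ref{s.shadow} and~\ref{s.sep} apply. We shall shrink $\cU$ finitely many times, keeping $\eps$ and $\delta_C$ unchanged.

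\subsection{Hyperbolicity of measures with large entropy}

\begin{lemma}\label{l.cover}
There is $\rho>0$ such that, for each $g$ close to $f$, the set $g^nW_g(x,\rho)$ can be covered by $O(e^{nh_0})$ leaf balls of radius $\rho$, uniformly in $x$.
\end{lemma}

\begin{proof}
Take $\rho$ small. Since $h^u(f)<h_0$, each $x$ has a time $n_x\ge1$ such that $f^{n_x}\overline{W_f(x,2\rho)}$ is covered by at most $e^{n_xh_0}$ leaf balls of radius $\rho/2$. By (G1), for $(g,x')$ near $(f,x)$ the set $g^{n_x}W_g(x',\rho)$ is covered by as many leaf balls of radius $\rho$. By compactness of $M$, finitely many of these times, all at most some $m$, suffice for all $x'\in M$ and all $g$ close to $f$.

Fix such a $g$. Let $V_n<\infty$ be the supremum over $x$ of the number of leaf balls of radius $\rho$ needed to cover $g^nW_g(x,\rho)$. Then $V_n\le\max_{1\le i\le m}e^{ih_0}V_{n-i}$ for $n\ge m$. By induction, $V_ne^{-nh_0}$ is bounded.
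\end{proof}

\begin{lemma}\label{l.gap}
If $\cU$ is small, every ergodic measure $\mu$ of $g\in\cU$ with $h_\mu(g)>h_1$ satisfies
$$\int a\,d\mu\le-4\chi\qquad\text{and}\qquad\int b\,d\mu\ge4\chi.$$
In particular, $\mu(P_C(g))>0$ for some $C$.
\end{lemma}

\begin{proof}
On $E^{cs}=E^{ss}\oplus E_1\oplus E_2$ we have $|Df\,v|\le e^b|v|$. So $|Dg\,v|\le e^{b+\chi/2}|v|$ on $E^{cs}_g$ if $\cU$ is small. Fix $g\in\cU$ and let $\cW$ be the disks given by (G2) for $E^{cs}_g\oplus E^{uu}_g$. By uniform continuity there is $t>0$ such that, if $y\in\cW(x)$ and $d(x,y)<t$, then
\begin{equation}\label{e.plaque}
gy\in\cW(gx)\qquad\text{and}\qquad|\exp_{gx}^{-1}(gy)|\le e^{b(x)+\chi}\,|\exp_x^{-1}(y)|.
\end{equation}

Suppose that $\int b\,d\mu<4\chi$. By Birkhoff's theorem, for some $c$ the set $Y$ of points $x$ with $S_kb(x)\le c+4\chi k$ for all $k\ge0$ has positive measure. Fix $0<\gamma<t$ and let $n$ be large. Choose an $e^{-6\chi n}$-dense set $\Gamma\subset M$ with $O(e^{6\chi n\dim M})$ points.

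Given $x\in Y$, take $z\in\Gamma$ with $d(x,z)\le e^{-6\chi n}$. By uniform transversality, $W_g(z,\rho)$ meets $\cW(x)$ at a point $y$ with $d(x,y)=O(e^{-6\chi n})$. Induction with \eqref{e.plaque} gives $d(g^kx,g^ky)=O(e^{5\chi k-6\chi n})<\gamma$ for $0\le k\le n$. Thus $Y$ lies within $d_n$-distance $\gamma$ of $\bigcup_{z\in\Gamma}W_g(z,\rho)$.

Since $g^{-1}$ contracts the leaves uniformly, there is $n_0$, independent of $n$, such that the preimage under $g^{n+n_0}$ of any leaf ball of radius $\rho$ has $d_n$-diameter less than $\gamma$. By Lemma~\ref{l.cover}, each $W_g(z,\rho)$ is covered by $O(e^{nh_0})$ such preimages. So $Y$ is covered by $O(e^{nh_1})$ balls of radius $2\gamma$ for $d_n$. By (E5), $h_\mu(g)\le h_1$, a contradiction.

The same argument for $g^{-1}$, with the bundle $E_1\oplus E_2\oplus E^{uu}$, the function $-a\circ g^{-1}$ and the bound $h^s(f)<h_0$, gives $\int a\,d\mu\le-4\chi$. Finally, by Birkhoff's theorem almost every point lies in some $P_C(g)$.
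\end{proof}

\subsection{Continuity of entropy}

\begin{lemma}\label{l.lsc}
$\liminf_{g\to f}h(g)\ge h(f)$.
\end{lemma}

\begin{proof}
Let $h_1<t<h(f)$ and take an ergodic $\mu$ with $h_\mu(f)>t$. By Lemma~\ref{l.gap} there are $C$ and $A\subset P_C(f)$ with $\mu(A)>0$ and $\diam A<\delta_C$. Letting $s\to0$ in Lemma~\ref{l.lower}, applied to $f$, gives $\sum_nZ_n(A)e^{-nh_\mu(f)}=\infty$. So for some $n\ge C/\chi$ there is an $(n,3\eps)$-separated set $X\subset A\cap f^{-n}A$ with more than $e^{nt}$ points.

For $g$ close to $f$, the $g$-segments $(x,n)$, $x\in X$, are still $C$-good and pairwise separated, and $\diam(X\cup g^nX)<\delta_C$. Indeed, these are finitely many inequalities, all strict for $g=f$. Lemma~\ref{l.upper} gives $h(g)>t$.
\end{proof}

Shrink $\cU$ so that $h(g)>h_1$ on $\cU$. Then Lemma~\ref{l.gap} and Corollary~\ref{c.exp} apply to every MME of every $g\in\cU$.

\begin{lemma}\label{l.limit}
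Let $g_j\to f$ in $\cU$, let $\mu_j$ be an MME of $g_j$, and suppose that $\mu_j\to\mu$. Then almost every ergodic component of $\mu$ is an MME of $f$.
\end{lemma}

\begin{proof}
The measure $\mu$ is $f$-invariant. Take a finite partition $\xi$ into sets of diameter at most $6\eps$ with $\mu$-null boundaries. By Corollary~\ref{c.exp} and (E1), for each $n$,
$$h(g_j)\le\frac1nH_{\mu_j}\Big(\bigvee_{i=0}^{n-1}g_j^{-i}\xi\Big)\ \xrightarrow[j\to\infty]{}\ \frac1nH_\mu\Big(\bigvee_{i=0}^{n-1}f^{-i}\xi\Big).$$
The convergence holds because the $\mu_j$-law of $(x,g_jx,\dots,g_j^{n-1}x)$ tends to the $\mu$-law of $(x,fx,\dots,f^{n-1}x)$, for which products of atoms have null boundary. Letting $n\to\infty$ and using Lemma~\ref{l.lsc}, we get $h(f)\le h_\mu(f)$. Now apply (E4).
\end{proof}

\subsection{The size of the Pesin blocks}

\begin{lemma}\label{l.block}
If $\cU$ is small, there is $C$ such that $\mu(P_C(g))\ge2/3$ for every $g\in\cU$ and every MME $\mu$ of $g$.
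\end{lemma}

\begin{proof}
Otherwise there are $g_j\to f$ and MMEs $\mu_j$ of $g_j$ with $\mu_j(P_j(g_j))<2/3$. We may assume that $\mu_j\to\mu$. For $\ell\ge1$ consider the continuous function
$$\psi_g=\big(4\chi+\tfrac1\ell S_\ell a\big)^++\big(4\chi-\tfrac1\ell S_\ell b\big)^+,$$
with sums taken along $g$. By Lemmas~\ref{l.limit} and~\ref{l.gap}, $\psi_f\to0$ boundedly and $\mu$-almost everywhere as $\ell\to\infty$. Fix $\ell$ with $\int\psi_f\,d\mu<\chi/6$.

For large $j$ and $g=g_j$ we have $\int\psi_g\,d\mu_j<\chi/6$. By (E3), applied to $g$ and to $g^{-1}$, the points $x$ satisfying
$$S_n\psi_g(x)\le\chi n\quad\text{and}\quad S_n\psi_g(g^{-n}x)\le\chi n\qquad\text{for all }n\ge0$$
form a set of $\mu_j$-measure greater than $2/3$. Every bounded function $\varphi$ satisfies $|S_n\varphi-S_n(\frac1\ell S_\ell\varphi)|\le\ell\sup|\varphi|$. So, with $C=\ell\sup(|a|+|b|)$, these points satisfy
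$$S_na(x)\le C+S_n\psi_g(x)-4\chi n\le C-3\chi n,$$
and likewise $S_nb(g^{-n}x)\ge3\chi n-C$. They lie in $P_j(g_j)$ once $j\ge C$, a contradiction.
\end{proof}

\section{Finitely many measures of maximal entropy}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Take $\cU$ and $C$ from Lemma~\ref{l.block}, and let $g\in\cU$. Every MME $\mu$ of $g$ gives mass at least $2/3$ to the compact set $\Lambda_C(\mu)$. By Proposition~\ref{p.sep} these nonempty sets are pairwise at distance at least $\delta_C$. Since $M$ is compact, there are finitely many of them. This proves (a).

Let $q$ be the number of MMEs of $f$. If (b) fails in every neighborhood of $f$, there are $g_j\to f$ with distinct MMEs $\mu_j^0,\dots,\mu_j^q$. Pass to a subsequence along which, for each $i$, we have $\mu_j^i\to\mu^i$ and $\Lambda_C(\mu_j^i)\to\Lambda^i$ in the Hausdorff metric. The sets $\Lambda^i$ are pairwise disjoint, because $\delta_C$ does not depend on $j$. Every closed neighborhood of $\Lambda^i$ contains $\Lambda_C(\mu^i_j)$ for large $j$, so $\mu^i(\Lambda^i)\ge2/3$.

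The matrix $\big(\mu^i(\Lambda^l)\big)_{0\le i,l\le q}$ is therefore strictly diagonally dominant, hence invertible. So the $q+1$ measures $\mu^i$ are linearly independent. But by Lemma~\ref{l.limit} they are all convex combinations of the $q$ MMEs of $f$. This contradiction proves (b).
\end{proof}

\section{Proof of Theorem~\ref{t.B}}

We use only Sections~\ref{s.shadow} and~\ref{s.sep}, together with a familiar device of $C^1$ dynamics: under domination, forward and backward Pliss times can be made to coincide.

Write $E_0=E^{ss}$ and $E_{k+1}=E^{uu}$, and fix $0\le j\le k$. It suffices to count the $\alpha$-hyperbolic MMEs with exactly $j$ negative center exponents. Let $E=E_0\oplus\dots\oplus E_j$ and $F=E_{j+1}\oplus\dots\oplus E_{k+1}$, and put
$$a=\log\|Df|_{E_j}\|,\qquad b=-\log\|(Df|_{E_{j+1}})^{-1}\|.$$
(If $E$ or $F$ is trivial, take for $-a$ or $b$, respectively, a large constant.) For some $\chi>0$ depending only on $f$ and $\alpha$, condition \eqref{e.ab} holds and each of the measures $\mu$ being counted satisfies $\int a\,d\mu<-3\chi$ and $\int b\,d\mu>3\chi$.

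Take a $\mu$-typical point $x$. Define $(u_n)_{n\in\bZ}$ and $(v_n)_{n\in\bZ}$ by $u_0=v_0=0$ and
$$u_{n+1}-u_n=a(f^nx)+3\chi,\qquad v_{n+1}-v_n=b(f^nx)-3\chi.$$
Then $u_n\to-\infty$ as $n\to+\infty$, and $v_n\to-\infty$ as $n\to-\infty$. Let $m$ maximize $u$ on $[0,\infty)$, and let $i$ maximize $v$ on $(-\infty,m]$. For $i\le n\le m$, \eqref{e.ab} gives $u_n-u_i\le v_n-v_i\le0$. For $n\ge m$ we then have $u_n\le u_m\le u_i$. So $u_n\le u_i$ for all $n\ge i$, and $v_n\le v_i$ for all $n\le i$. These inequalities imply that $f^ix\in P_1(f)$.

Hence $\mu(P_1(f))>0$, that is, $\Lambda_1(\mu)$ is nonempty. By Proposition~\ref{p.sep} these sets are pairwise at distance at least $\delta_1$, so there are finitely many such $\mu$. \qed

\end{document}
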